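# Nonsingular interaction solutions from Lax pair related symmetry of the fifth order KdV equation and its hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scaling combined with the localized Lax pair related symmetry reduces the fifth order KdV equation (FOKdV) to an ordinary differential equation containing an exponent $\delta$. We determine all real solutions of this reduction that are smooth for $t>0$, for the FOKdV equation and for every other member of the KdV hierarchy. No condition at infinity is imposed. The smooth self-similar backgrounds are first classified by explicit conditions on their Stokes data. On this basis, the FOKdV equation is shown to have exactly one nonsingular interaction solution for each $\delta>0$, up to scaling, and none for $\delta^2\le0$. This solution carries a $\operatorname{sech}^2$ soliton at a distance of order $t^{1/5}(\ln t)^{4/5}$ from the origin.

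## I. Introduction

Darboux and Bäcklund transformations, inverse scattering and symmetry analysis all produce exact solutions of integrable equations. Among these methods, the localization of nonlocal symmetries [1,2] is well suited to solitons travelling on a nonlinear wave. Liu, Yu and Ren [3] applied it to the FOKdV equation

$$u_t=\tfrac{2c}{3}\left(u_{xxxxx}-10uu_{xxx}-20u_xu_{xx}+30u^2u_x\right),\qquad c\ne0. \tag{1}$$

By combining scaling with the squared eigenfunction symmetry, they reduced (1) to a fifth order ordinary differential equation with an exponent $\delta$. Each solution of that equation gives a local interaction solution. Reductions of the same kind were later studied under the name Painlevé solitons [4,5], and related nonautonomous reductions appear in [6]. These works derive reduction equations and special solutions. Such equations have movable poles, so it remains to decide which of the resulting waves are real and smooth.

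Smoothness is known for particular families of backgrounds. These include the Hastings–McLeod and Ablowitz–Segur solutions of Painlevé II [7,8], a family of Painlevé XXXIV transcendents [9,10], and solutions of the Painlevé II hierarchy at two special values of its parameter [11,12]. The background equation is also the string equation of [13], whose Bäcklund transformations were related to zero-velocity solitons in [14]. To our knowledge, neither the set of all smooth backgrounds for the hierarchy nor the set of smooth interaction solutions has been determined. We determine both, for every order.

Section II recalls the localized symmetry and its finite transformation. Section III attaches spectral data to an arbitrary smooth self-similar wave, and Section IV shows that these data classify such waves (Theorem 1). Section V gives all nonsingular interaction solutions (Theorem 2) and describes their soliton (Theorem 3). Section VI contains a summary and some open points.

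## II. Localized nonlocal symmetry and the Bäcklund transformation

Fix $n\ge1$ and put $N=2n+1$. For a solution $\psi$ of

$$-\psi_{xx}+u\psi=\lambda\psi \tag{2}$$

write $Y=(\psi,\psi_x)^T$. For any function $f$ define

$$A[f]=\begin{pmatrix}-f_x/2&f\\(u-\lambda)f-f_{xx}/2&f_x/2\end{pmatrix},\qquad Bf=-\tfrac12f_{xxx}+2(u-\lambda)f_x+u_xf, \tag{3}$$

and set $R[f]=-\det A[f]$ and $Q_f[\psi]=\det(Y,A[f]Y)$. Differentiation gives

$$R[f]_x=f\,Bf,\qquad Q_f[\psi]_x=\psi^2Bf. \tag{4}$$

The equation $R[g]=-\lambda$ has a unique formal solution $g=\sum_{j\ge0}g_j\lambda^{-j}$ with $g_0=1$. For example, $g_1=u/2$ and $g_2=(3u^2-u_{xx})/8$. The differential polynomial $g_j$ has weight $2j$ when $\partial_x^iu$ has weight $i+2$. Its highest derivative $\partial_x^{2j-2}u$ has a nonzero constant coefficient, and $g_j=\binom{2j}{j}(u/4)^j$ for constant $u$. With $z=\sqrt{-\lambda}$, the series $g/(2z)$ is the formal diagonal Green function of (2). The formal solutions of the Riccati equation for $\psi_x/\psi$ are $(g_x/2\mp z)/g$.

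The polynomials $G_m=\sum_{j=0}^mg_j\lambda^{m-j}$ satisfy $BG_m=2g_{m+1,x}$. The KdV equation of order $N$,

$$u_t=2g_{n+1,x}, \tag{5}$$

is the compatibility condition of (2) and

$$Y_t=A[G_n]Y. \tag{6}$$

For $n=2$ it is (1) with $c=3/32$. Any other $c\ne0$ is reached by rescaling $t$ and, if necessary, reflecting $x$.

The symmetry $\phi\phi_x$ is localized by adjoining to (5) the equations

$$\phi_{xx}=u\phi,\quad \phi_t=g_n\phi_x-\tfrac12g_{n,x}\phi,\quad p_x=\phi^2,\quad p_t=g_n\phi^2-Q^0_{g_{n-1}}[\phi], \tag{7}$$

where $Q^0$ means that $\lambda=0$ in (3). For $n=2$ this is the enlarged system of [3]. Its finite transformation is the classical double commutation [15].

**Lemma 1.** Let $(u,\phi,p)$ solve (5) and (7), and let $\alpha_1\alpha_4-\alpha_2\alpha_3=1$. Then, wherever $\alpha_3p+\alpha_4\neq0$, another solution is

$$\hat p=\frac{\alpha_1p+\alpha_2}{\alpha_3p+\alpha_4},\qquad \hat\phi=\frac{\phi}{\alpha_3p+\alpha_4},\qquad \hat u=u-2\partial_x^2\ln|\alpha_3p+\alpha_4|.$$

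*Proof:* By continuity we may assume $\phi\ne0$. The Darboux map $\psi\mapsto\psi_x-\phi_x\psi/\phi$ multiplies Wronskians by $\lambda$. It leads to the potential $u^\circ=u-2(\ln|\phi|)_{xx}=-\frac12\{p;x\}$, where $\{p;x\}$ is the Schwarzian derivative. Applied to the formal Green function, it gives $\lambda g[u^\circ]=\lambda g-\phi^{-2}Q^0_g[\phi]$. Hence the last equation of (7) reads

$$p_t=g_n\!\left[-\tfrac12\{p;x\}\right]p_x,$$

which is Möbius invariant. Conversely, define $\phi$ and $u$ by $\phi^2=p_x$ and $u=\phi_{xx}/\phi$. By (4), the $x$-derivative of the equation for $p_t$ is the equation for $\phi_t$, and (5) follows as a compatibility condition. ∎

Let $D=x\partial_x+Nt\partial_t$, and let $q$ be a real polynomial of degree at most two. A solution is invariant under scaling combined with the Möbius flow of $q$ when

$$Dp=q(p),\qquad D\phi=\tfrac12\big(q'(p)-1\big)\phi,\qquad Du+2u=2q''\phi\phi_x. \tag{8}$$

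The last two equations follow from the first. Define $\delta^2=\operatorname{disc}(q)/N^2$. For $n=2$ and $q=5(c_3p^2/4+c_5p-c_6)$, this is Case 1 of [3] after a shift of the origin, with the same $\delta$.

We call a solution *nonsingular* if it is real and smooth for all $x\in\mathbb R$ and $t>0$. The half plane $t<0$ is covered by $(x,t)\mapsto(-x,-t)$.

## III. Spectral data of the nonsingular self-similar waves

When $q''=0$ or $\phi\equiv0$, we have $u=t^{-2/N}U(\xi)$ with $\xi=xt^{-1/N}$. Setting $t=1$ gives

$$xU'+2U+2Ng_{n+1}[U]'=0,\qquad\text{that is,}\qquad BH=-2\lambda,\quad H=x+NG_n. \tag{9}$$

A real solution of (9) that is smooth on $\mathbb R$ will be called a *profile*. Equation (9) is the compatibility condition of (2) and

$$2\lambda Y_\lambda=A[H]Y. \tag{10}$$

By (4), $R[H]_x=-2\lambda H$. Thus $\nu^2=R[H]|_{\lambda=0}$ is a real constant, and this first integral is the $n$th equation of the Painlevé XXXIV hierarchy. We choose $\nu\ge0$ or $\nu\in i(0,\infty)$. The exponents of (10) at $\lambda=0$ are $\pm\nu/2$.

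Since nothing is assumed at infinity, we first need a growth bound. It rests on a property of bounded stationary potentials. We use freely the standard Weyl–Titchmarsh theory [16]. In particular, the diagonal Green function $\Gamma$ is a Herglotz function of $\lambda$, so $\Gamma=O(1/|\lambda|)$ as $\lambda\to0$ along the imaginary axis.

**Lemma 2.** Let $v$ be real and smooth on $\mathbb R$, with $v,\dots,v^{(2m)}$ bounded and $g_{m+1}[v]$ constant. Then $R=R[G_m]$ is independent of $x$, and:

(a) if $R=-\lambda^{2m+1}$, then $v=0$;

(b) if $-\partial_x^2+v\ge0$, then $v$ is constant.

*Proof:* We have $BG_m=0$, so $R_x=0$. For $\lambda<\inf v$, the kernel of $B$ is spanned by the products of the two Weyl solutions, and its only bounded elements are the multiples of $\Gamma$. Since $R[\Gamma]=1/4$, we get $\Gamma=G_m/(2\sqrt R)$, and this identity continues analytically.

In case (a), the bound $\Gamma=O(1/|\lambda|)$ forces $G_m=\lambda^m$. Then $\Gamma=1/(2z)$ and $v=0$.

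In case (b), $\Gamma$ is holomorphic off $[0,\infty)$ for every $x$. Therefore

$$R=-\Pi(\lambda)^2\prod_{i=0}^{2d}(\lambda-e_i),\qquad e_i\ge0,$$

where $\Pi$ is a monic polynomial of degree $m-d$ that divides $G_m$. If $d=0$, then $\Gamma=1/(2\sqrt{e_0-\lambda})$ and $v=e_0$.

Let $d\ge1$. From $G_m=\lambda^m(g+O(\lambda^{-m-1}))$ we have $R=-\lambda^{2m+1}(1+O(\lambda^{-m-1}))$, so

$$\Pi=\lambda^{m-d}\big(1+O(\lambda^{-m-1})\big)\prod_i(1-e_i/\lambda)^{-1/2}.$$

The coefficient of $\lambda^{-1}$ on the right is positive unless all $e_i$ vanish. As $\Pi$ is a polynomial, they all vanish. Then $R=-\lambda^{2m+1}$ and (a) applies. ∎

The next proof adapts the rescaling method for universal estimates [17].

**Lemma 3.** Every profile satisfies $|U^{(j)}(x)|\le C(1+|x|)^{(j+2)/(2n)}$ for $0\le j\le2n$.

*Proof:* Put $M(x)=\sum_{j=0}^{2n}|U^{(j)}(x)|^{1/(j+2)}$. Let $\Delta_r=\max_{|x|\le r}(r-|x|)M(x)$ be attained at $y$, and put $\mu=M(y)$. It suffices to show that $\Delta_r=O(r^{1+1/(2n)})$.

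If this fails, then $\Delta_r\to\infty$ and $r\mu^{-2n}\to0$ along a sequence $r\to\infty$. By maximality, $M\le2\mu$ for $|x-y|\le\Delta_r/(2\mu)$, and $M\le\mu$ between $0$ and $y$. By (9), a subsequence of the functions $\mu^{-2}U(y+\eta/\mu)$ converges locally, with derivatives, to a function $v(\eta)$. This limit satisfies the hypotheses of Lemma 2 with $m=n$, and $v\not\equiv0$ because its value of $M$ at $\eta=0$ is $1$.

Integrate $R[H]_x=-2\lambda H$ from $0$ to $y$ with $\lambda=\mu^2\zeta$. For fixed $\zeta$ this gives

$$\mu^{-2N}R[H](y,\mu^2\zeta)=\mu^{-2N}R[H](0,\mu^2\zeta)+O(r\mu^{-2n})\longrightarrow-N^2\zeta^N.$$

Thus $R[G_n]=-\zeta^N$ for $v$, which contradicts Lemma 2(a). ∎

In particular $|U|\le C(1+|x|)$, so both ends of the line are in the limit point case. For $\operatorname{Im}\lambda>0$, let $\psi_\pm$ be the solutions of (2) that are square integrable at $\pm\infty$. Put $m_\pm=\psi_\pm'/\psi_\pm$, so that $\pm\operatorname{Im}m_\pm>0$.

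**Lemma 4.** The vectors $Y_\pm=(\psi_\pm,\psi'_\pm)^T$ can be normalized to satisfy (10).

*Proof:* Let $\psi=\psi_+$ and $E(r)=\int_r^\infty|\psi|^2$. Multiplying (2) by $\bar\psi$ and a squared cutoff gives $\int_{2r}^{3r}|\psi'|^2\le CrE(r)$ for $r\ge1$. Averaging the identity $\operatorname{Im}(\bar\psi\psi')=E(x)\operatorname{Im}\lambda$ over $[2r,3r]$ then gives $E(3r)\le Cr^{-1/2}E(r)$. So $E$ decays faster than any power.

By Lemma 3, the mean of $Q_H[\psi]$ over $[2r,3r]$ therefore tends to zero. Equations (4) and (9) now give

$$Q_H[\psi]=2\lambda\int_x^\infty\psi^2=2\lambda\psi^2\,\partial_\lambda m_+=\det(Y,2\lambda Y_\lambda).$$

Hence $2\lambda Y_\lambda-A[H]Y$ is parallel to $Y$, and a scalar factor depending on $\lambda$ removes it. The proof for $\psi_-$ is the same. ∎

We now compare $Y_\pm$ with the canonical solutions of (10). Put

$$\Theta=z(x+\lambda^n),\qquad T=z^{-1/2}\begin{pmatrix}1&1\\-z&z\end{pmatrix},\qquad\sigma_3=\operatorname{diag}(1,-1),$$

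with $z>0$ for $\lambda<0$. After the gauge transformation by $T$, the matrix of (10) is diagonal up to relative order $z^{-2}$. Also $R[H]=-\lambda(x+N\lambda^n)^2+O(\lambda^n)$. So (10) has formal solutions

$$z^{-1/2}e^{\mp\Theta}\big(1+O(z^{-1})\big)\big(1,\ \mp z+O(z^{-1})\big)^T. \tag{11}$$

Let $S_j$ be the sector $2\pi j/N<\arg\lambda<2\pi(j+1)/N$. By the standard theory of irregular singular points [18], there is a unique normalized solution $y_j$ that is recessive in $S_j$. It has the expansion (11), with the upper sign for even $j$ and the lower sign for odd $j$, throughout $2\pi(j-1)/N<\arg\lambda<2\pi(j+2)/N$. It also solves (2).

The sectors $S_0,\dots,S_n$ meet the upper half plane, where $\operatorname{Im}z<0$. Suppose that $Y_+$ were not recessive in one of them with even index. Then $m_+\sim z$ there, contrary to $\operatorname{Im}m_+>0$. The same argument applies to $Y_-$ and odd indices. We may therefore normalize

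$$Y_+=y_0=y_2=\cdots,\qquad Y_-=y_1=y_3=\cdots\qquad(\text{indices}\le n). \tag{12}$$

Then $\det(Y_+,Y_-)=2$ and $\Gamma=\psi_+\psi_-/2$.

On $\lambda>0$ we have $y_{-1}=i\bar Y_+$, and $y_1-y_{-1}$ is a multiple of $y_0$. Thus $Y_-=i(\bar Y_+-sY_+)$ for a constant $s\in\mathbb C$.

The negative axis bisects $S_n$. On it $y_n$ is real and $y_{n+1}=\bar y_{n-1}$, so $y_{n-1}-\bar y_{n-1}=i\rho y_n$ for a real constant $\rho$. Set

$$(\rho_+,\rho_-)=(\rho,0)\ \text{ for odd }n,\qquad(\rho_+,\rho_-)=(0,\rho)\ \text{ for even }n.$$

For $\Psi=(Y_+,Y_-)$ these relations read $\bar\Psi=\Psi J_1$ on $\lambda>0$ and $\bar\Psi=\Psi J_2$ on $\lambda<0$, where

$$J_1=\begin{pmatrix}s&-i(1-|s|^2)\\-i&\bar s\end{pmatrix},\qquad J_2=\begin{pmatrix}1&-i\rho_-\\-i\rho_+&1\end{pmatrix}. \tag{13}$$

Computing $\det(Y_\pm,\bar Y_\pm)$ from (13) gives

$$\begin{aligned}\lambda>0:&\quad\operatorname{Im}(\bar\psi_+\psi_+')=1,\quad\operatorname{Im}(\bar\psi_-\psi_-')=|s|^2-1,\\ \lambda<0:&\quad\operatorname{Im}(\bar\psi_\pm\psi_\pm')=\pm\rho_\pm.\end{aligned}\tag{14}$$

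The signs of $\operatorname{Im}m_\pm$ persist on the boundary, so $|s|\le1$ and $\rho\ge0$. The monodromy of $\Psi$ around $0$ is $\mathcal M=J_1J_2^{-1}$. Taking its trace gives

$$2\cos\pi\nu=2\operatorname{Re}s+(1-|s|^2)\rho_++\rho_-. \tag{15}$$

It remains to examine $\lambda=0$. There are two cases.

**Case 1.** $\operatorname{Re}\nu<1$.

Here (15) determines $\nu$, and $\psi_\pm=O(|\lambda|^{-a})$ for some $a<1/2$.

**Case 2.** $\nu\ge1$.

The Frobenius method gives a solution $Y_1=\lambda^{\nu/2}h_1$ with $h_1$ real entire in $\lambda$. The first component of any independent solution is $\lambda^{-\nu/2}(\varphi(x)+o(1))$ with $\varphi\not\equiv0$. We claim that $Y_-$ is a multiple of $Y_1$.

If $\nu>1$, the bound $\Gamma=O(1/|\lambda|)$ shows that one of $Y_\pm$ is such a multiple. By (14) it is not $Y_+$.

If $\nu=1$, then (15) forces $s=-1$ and $\rho_-=0$. In that case $\mathcal M=\begin{pmatrix}-1&0\\-i(1+\rho_+)&-1\end{pmatrix}$, whose only eigenline is that of $Y_-$. Since $Y_1$ is an eigenvector of the monodromy, the claim follows.

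By (13) and (14) we conclude that $\rho_-=0$ and $s=e^{-i\pi\nu}$. Moreover $\psi_\pm=O(|\lambda|^{\mp\nu/2})$.

## IV. Classification of the nonsingular self-similar waves

The conditions just found are also sufficient.

**Theorem 1.** For every $n\ge1$, the map $U\mapsto(s,\rho,\nu)$ is a bijection from the set of all profiles onto the set of triples with $|s|\le1$ and $\rho\ge0$ that satisfy one of the following:

1. $\nu\in[0,1)\cup i(0,\infty)$ and (15) holds;
2. $\nu\ge1$, $s=e^{-i\pi\nu}$ and $\rho_-=0$.

*Proof:* Fix such a triple and a real $x$. We seek a row $f=(f_+,f_-)$, holomorphic in $\mathbb C\setminus\mathbb R$ and continuous up to $\mathbb R\setminus\{0\}$ from each side, with the following properties.

- **(R1)** $f(\lambda-i0)=f(\lambda+i0)J$, where $J=J_1$ for $\lambda>0$ and $J=J_2$ for $\lambda<0$.
- **(R2)** $f^\flat e^{\Theta\sigma_3}=z^{-1/2}\big((1,1)+O(z^{-1})\big)$ at infinity. Here $f^\flat=f$, except that $f_-$ is replaced by $f_-+isf_+$ for $0<\arg\lambda<\pi/N$ and by $f_--i\bar sf_+$ for $-\pi/N<\arg\lambda<0$.
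- **(R3)** At $0$, $f=O(|\lambda|^{-a})$ for some $a<1/2$ in Case 1, and $f_\pm=O(|\lambda|^{\mp\nu/2})$ in Case 2.

By Section III, the row $(\psi_+,\psi_-)$ of any profile with these data is a solution, once it is extended to the lower half plane by conjugation. The *homogeneous problem* has $(0,0)$ in place of $(1,1)$.

*Step 1: the homogeneous problem has only the zero solution.* We use a positivity argument of the type found in [9,19,20]. Since $\bar JJ=I$, the map $f(\lambda)\mapsto\overline{f(\bar\lambda)}$ preserves solutions, and we may assume that $f$ is fixed by it. For large $\lambda$ with $|\arg\lambda|\le\pi/N$,

$$\operatorname{Re}\Theta\ge\tfrac12|\operatorname{Im}\lambda^{N/2}|. \tag{16}$$

Hence $F=f_+f_-$ is $O(|\lambda|^{-3/2})$ at infinity in the upper half plane. At $0$ it is $O(|\lambda|^{-2a})$ or bounded. Cauchy's theorem gives $\int_{\mathbb R}F(\lambda+i0)\,d\lambda=0$. On the other hand, (R1) gives

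$$\operatorname{Im}F=|f_+|^2-\operatorname{Re}(sf_+^2)\quad(\lambda>0),\qquad \operatorname{Im}F=\tfrac12\big(\rho_-|f_+|^2+\rho_+|f_-|^2\big)\quad(\lambda<0).$$

Both expressions are nonnegative, so both vanish. By reflection $F$ is entire, and therefore $F\equiv0$.

If $f_+\equiv0$, then (R1) gives $f_-\equiv0$. If $f_-\equiv0$, then $f_+(\lambda-i0)=sf_+(\lambda+i0)$ for $\lambda>0$. For $s=0$ this gives $f_+\equiv0$. For $s\neq0$, the function $f_+$ continues across the positive axis. By (16), as a function of $w=\lambda^{N/2}$ it is bounded for $\operatorname{Re}w\ge1$ and decays exponentially along $\operatorname{Re}w=1$. Carlson's theorem gives $f_+\equiv0$.

Two profiles with the same data thus have the same $\psi_\pm$ for every $x$. By (2) they coincide, which proves injectivity.

*Step 2: solvability.* We first build a matrix $Z(\lambda)$ near $0$ with determinant $2$, the jumps (R1) and the growth (R3).

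In Case 1, (15) allows us to write $\mathcal M=e^{2\pi i\Lambda}$, where $\Lambda$ has eigenvalues $\pm\nu/2$. Take $Z=\sqrt2\,\lambda^\Lambda$ in the upper half plane. In Case 2, $\mathcal M$ is lower triangular with diagonal $(s,\bar s)$, and we take

$$Z=\begin{pmatrix}\lambda^{-\nu/2}&0\\ \lambda^{\nu/2}(\alpha+\alpha'\ln\lambda)&2\lambda^{\nu/2}\end{pmatrix}.$$

Here $\alpha'=0$ if $\nu$ is not an integer, and $\alpha=0$ if it is. The remaining constant is chosen to give the monodromy $\mathcal M$. In both cases, continue $Z$ through the negative axis and multiply on the right by $J_2$ to define it in the lower half plane.

Put $X=fZ^{-1}$ for $|\lambda|<1$, and $X=f^\flat e^{\Theta\sigma_3}T^{-1}$ for $|\lambda|>1$. We require $X$ to be holomorphic in the disc and to tend to $(1,0)$ at infinity. On the positive axis, $f^\flat$ and $Te^{-\Theta\sigma_3}$ both have the jump $\begin{pmatrix}0&-i\\-i&0\end{pmatrix}$. So $X$ jumps only on the unit circle and on the exterior rays $\arg\lambda=\pm\pi/N$ and $\arg\lambda=\pi$.

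These jumps are piecewise analytic, have determinant $1$, and have cyclic product $I$ at each node. They tend to $I$ exponentially on the rays. On the negative ray this holds because the relevant factors are $\rho_-e^{-2\Theta}$ for even $n$ and $\rho_+e^{2\Theta}$ for odd $n$.

A Riemann–Hilbert problem with these properties is equivalent to a Fredholm singular integral equation of index zero [19,20]. If it has no nonzero solution vanishing at infinity, it is uniquely solvable. The solution is then analytic in the parameter $x$ and has a termwise differentiable expansion in $1/\lambda$. By Step 1 this applies at every real $x$. We obtain a solution $\psi=(\psi_+,\psi_-)$ of (R1)–(R3) with

$$\psi^\flat_\pm=z^{-1/2}e^{\mp\Theta}\big(1\pm w_1(x)/z+O(z^{-2})\big).$$

By uniqueness, $\psi(\lambda)=\overline{\psi(\bar\lambda)}$, so $w_1$ is real.

*Step 3: the equation.* Put $U=-2w_1'$, a real function that is smooth on $\mathbb R$. The row $\psi''-(U-\lambda)\psi$ solves the homogeneous problem, so it vanishes.

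Consequently the expansions of the logarithmic derivatives of $\psi^\flat_\pm$ are $\chi_\pm=(g'/2\mp z)/g$. Since $G_n=\lambda^ng+O(\lambda^{-1})$,

$$H\chi_\pm-\tfrac12H'=\mp z(x+N\lambda^n)-\tfrac12+O(z^{-1}).$$

The right side is also the expansion of $2\lambda\partial_\lambda\ln\psi^\flat_\pm$. The operator $\lambda\partial_\lambda$ preserves (R3), by the explicit form of $Z$. Hence $2\lambda\psi_\lambda-H\psi'+\frac12H'\psi$ also solves the homogeneous problem and vanishes.

Thus $\psi_\pm$ are independent solutions of both (2) and (10), and $U$ satisfies (9). By (R2) they are the solutions $y_0$ and $y_1$ in (12), so $U$ has the prescribed $s$ and $\rho$. In Case 1, (R3) gives $\operatorname{Re}\nu<1$ for the exponent of $U$, and (15) identifies it. In Case 2, (R3) and $\det\Psi=2$ give the exponents $\pm\nu/2$. ∎

## V. Nonsingular symmetry reductions

Call a profile *confining* if $|s|=1$ and $\rho_-=0$. By (14), this means that $m_-$ is real or infinite on $\mathbb R\setminus\{0\}$. Every profile in Case 2 is confining, and for it we put $\beta=\nu$. For a confining profile in Case 1, we define $\beta\in(-1,1)$ by $s=e^{-i\pi\beta}$.

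By Theorem 1, the confining profiles form a family $U_{\beta,\rho}$ with $\beta>-1$ and $\nu=|\beta|$. Here $\rho=0$ for even $n$, while $\rho\ge0$ is arbitrary for odd $n$. For $n=1$ this is the Painlevé XXXIV family of [9,10].

For these profiles, (R1) and (R3) show that

$$\psi_-=z^\beta h(x,\lambda),\qquad h\text{ real entire in }\lambda.$$

The function $\Phi=h(\cdot,0)$ is not identically zero, since otherwise $\det\Psi$ would tend to zero with $\lambda$. As $m_-=h'/h$ is meromorphic, the Dirichlet operator on a left half line has discrete spectrum. So $\Phi$ is square integrable at $-\infty$, and

$$P(x):=\int_{-\infty}^x\Phi^2=\big(h'h_\lambda-hh'_\lambda\big)\big|_{\lambda=0}>0. \tag{17}$$

Moreover $P(+\infty)=\infty$. Indeed, (R3) gives $\Gamma=o(1/|\lambda|)$, so zero is not an eigenvalue on the whole line. Equation (10) at $\lambda=0$ gives

$$H_0\Phi'-\tfrac12H_0'\Phi=\beta\Phi,\qquad H_0=x+Ng_n. \tag{18}$$

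By (10), the function $t^{(2\beta+1)/(2N)}h(\xi,t^{2/N}\lambda)$ solves (2) and (6). For any solution of (2) and (6) that is holomorphic in $\lambda$, differentiating in $\lambda$ shows that $p=-\det(Y,Y_\lambda)|_{\lambda=0}$ satisfies (7). Hence, with $\delta=(2\beta+2)/N$ and any $\epsilon>0$,

$$u_0=t^{-2/N}U_{\beta,\rho}(\xi),\qquad\phi_0=\sqrt\epsilon\,t^{(2\beta+1)/(2N)}\Phi(\xi),\qquad p_0=\epsilon t^\delta P(\xi) \tag{19}$$

solves the enlarged system. These solutions generate all nonsingular interaction solutions.

**Theorem 2.** Let $n\ge1$ and $q''\ne0$. The system (5), (7), (8) has a nonsingular solution with $\phi\not\equiv0$ if and only if $\delta^2>0$ and $q''<0$. In that case take $\delta>0$ and $\beta=N\delta/2-1$. The resulting waves are exactly

$$u=t^{-2/N}U_{\beta,\rho}(\xi)-2\partial_x^2\ln\big(1+\epsilon t^\delta P(\xi)\big),\qquad\epsilon>0. \tag{20}$$

Up to scaling, there is exactly one such wave for each $\delta>0$ when $n$ is even, and in particular for the FOKdV equation. When $n$ is odd there is exactly one for each $\delta>0$ and $\rho\ge0$.

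*Proof:* Apply Lemma 1 to (19) with $p=p_0/(1+p_0)$. Since $p_0>0$, the result (20) is nonsingular, and $Dp=N\delta\,p(1-p)$. An increasing affine change of $p$, with the matching rescaling of $\phi$, yields any $q$ with $q''<0$ and this value of $\delta$.

Conversely, take a nonsingular solution with $\phi\not\equiv0$. The equations for $\phi$ are linear, so $\phi(\cdot,t)\not\equiv0$ for every $t$, and $p$ is strictly increasing in $x$. Along each orbit $\tau\mapsto(e^\tau x,e^{N\tau}t)$, the function $p$ solves $dp/d\tau=q(p)$ for all real $\tau$. Such a solution can only take values between real roots of $q$. By strict monotonicity, the roots are distinct and $p$ lies strictly between them. After an increasing affine change,

$$0<p<1,\qquad Dp=\gamma p(1-p),\qquad\gamma^2=N^2\delta^2>0.$$

Lemma 1 gives two nonsingular solutions $(u_j,\phi_j,p_j)$, $j=0,1$, with

$$p_0=\frac p{1-p},\qquad p_1=-\frac1{p_0},\qquad u_1=u_0-2\partial_x^2\ln p_0.$$

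They satisfy $Dp_0=\gamma p_0$ and $Dp_1=-\gamma p_1$. By (8), both $u_0$ and $u_1$ are self-similar. At $t=1$, the functions $\phi_0$ and $\phi_1$ satisfy (18) for their profiles, with $\gamma/2-1$ and $-\gamma/2-1$ in place of $\beta$. These numbers are therefore eigenvalues of the respective matrices $A[H]|_{\lambda=0}$. One of the two profiles has $\nu=1+|\gamma|/2>1$, and so it is confining.

We show that both are confining. Solutions of (2) for $u_0$ are mapped to solutions for $u_1$ by

$$\hat\psi=\psi-\frac{\phi_0\,\omega}{p_0},\qquad\omega=\frac{\phi_0'\psi-\phi_0\psi'}{\lambda}.$$

One checks that $\omega'=\phi_0\psi$ and $|\hat\psi|^2=|\psi|^2-(|\omega|^2/p_0)'$. Since $p_0>0$, the function $\phi_0$ is square integrable at $-\infty$. For $\psi=\psi_-$, the limit point property gives $\omega=\int_{-\infty}^x\phi_0\psi$, whence $|\omega|^2/p_0\le\int_{-\infty}^x|\psi|^2$. Thus $\hat\psi$ is the left Weyl solution of $u_1$.

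On Cauchy data, the map $\psi\mapsto\hat\psi$ is a matrix of determinant $1$ that is real for real $\lambda\ne0$. So the function $m_-$ of one profile is real on $\mathbb R\setminus\{0\}$ exactly when that of the other is. Both profiles are therefore confining.

It follows that $u_0$ has a profile $U_{\beta,\rho}$. By the limit point property, $\phi_0$ at $t=1$ is a multiple of $\Phi$. Then (18) gives $\gamma=2\beta+2>0$, so $q''<0$ and $\gamma=N\delta$. The function $p_0$ differs from the one in (19) by a constant, which vanishes because both are homogeneous of degree $\gamma$. Inverting the Möbius map gives (20).

Finally, scaling multiplies $\epsilon$ by an arbitrary positive number. It does not change $U_{\beta,\rho}$, which is the limit of $t^{2/N}u$ at fixed $\xi$ as $t\to0$. ∎

For example, take $n=1$, $\beta=0$ and $\rho=1$. Then $U=-2\xi/3$ and $\Phi$ is an Airy function, so (20) corresponds to the Airy solution of the cylindrical KdV equation [21]. The next theorem shows that (20) always describes a soliton on a background. Put

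$$b_n=4\left[N\binom{2n}{n}\right]^{-1/n}.$$

**Theorem 3.** Let $u$ be given by (20).

(i) For every $t>0$, zero is an eigenvalue of $-\partial_x^2+u$, with normalized eigenfunction $\phi_0/(1+p_0)$. At fixed $\xi$, the function $t^{2/N}u$ tends to $U_{\beta,\rho}$ as $t\to0$, and to a confining profile with parameter $\beta+2$ as $t\to\infty$.

(ii) $U_{\beta,\rho}(\xi)\sim b_n|\xi|^{1/n}$ as $\xi\to-\infty$.

(iii) Let $x_c(t)$ be the unique point where $p_0=1$, and put $\kappa=\sqrt{b_n}\,(|x_c|/t)^{1/(2n)}$. As $t\to\infty$, locally uniformly in $y$,

$$x_c\sim-t^{1/N}\left(\frac{N\delta\ln t}{4n\sqrt{b_n}}\right)^{2n/N},\qquad\kappa^{-2}u\!\left(x_c+\frac y\kappa,\,t\right)\longrightarrow1-2\operatorname{sech}^2y.$$

*Proof:* (i) The square of $\phi_0/(1+p_0)$ is the $x$-derivative of $p_0/(1+p_0)$, which increases from $0$ to $1$. The limit as $t\to\infty$ is the profile of $u_1$, which has $\nu=\beta+2$.

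(ii) By (R2), $h(0,\lambda)\ne0$ for large negative $\lambda$. The discrete Dirichlet spectrum on $(-\infty,0)$ is therefore bounded below. By oscillation theory we can choose $x_0<0$ so that the Dirichlet operator $L_0$ on $(-\infty,x_0)$ satisfies $L_0\ge1$ and $\Phi$ has no zero on $(-\infty,x_0]$. We take $\Phi>0$ there.

Put $K(x)=\int_x^{x_0}\Phi^{-2}$. The kernel of $L_0^{-1}$ is $\Phi(y)\Phi(y')K(\max\{y,y'\})$. Testing $L_0^{-1}\le1$ on $\Phi\mathbf 1_{(-\infty,x)}$ gives $K(x)P(x)\le1$.

Let $\ell=|x|^{-1/(2n)}$. Lemma 3 gives $|U|\le C\ell^{-2}$ on $[x-\ell,x]$, so $\Phi(x)^2\le C\ell^{-1}\int_{x-\ell}^x\Phi^2$. Equation (18) integrates to $H_0=\Phi^2(\mathrm{const}+2\beta K)$. For $x\le x_0-1$ we obtain

$$|H_0|\le C\Phi^2K\le C\Phi^2/P\le C\ell^{-1}=o(|x|).$$

Now let $x\to-\infty$ along any sequence. By Lemma 3 and (9), a subsequence of $\ell^2U(x+\ell\eta)$ converges locally, with derivatives, to a function $v(\eta)$ that is bounded together with its first $2n$ derivatives. The last estimate gives $Ng_n[v]=1$, and $L_0\ge1$ gives $-\partial_\eta^2+v\ge0$. By Lemma 2(b) with $m=n-1$, the function $v$ is a nonnegative constant. Hence $v=b_n$.

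(iii) Put $k(\xi)=\sqrt{b_n}|\xi|^{1/(2n)}$. Near $-\infty$ the function $\Phi$ is positive, convex and square integrable. So $W=\Phi'/\Phi$ is a positive solution of $W'+W^2=U$ there.

Suppose that $W/k$ stayed away from $1$ along a sequence tending to $-\infty$. By (ii) and comparison, $W$ would vanish or blow up within a distance $O(1/k)$ to the left of these points, which is impossible. Hence $\Phi'/\Phi\sim k$. L'Hôpital's rule gives

$$P'/P\sim2k,\qquad P''/P\sim4k^2,\qquad\ln P\sim-\frac{4n}{N}\sqrt{b_n}\,|\xi|^{N/(2n)}.$$

The last relation yields the formula for $x_c$. The first two show that $p_0(x_c+y/\kappa,t)\to e^{2y}$ together with two derivatives. Substitution in (20) completes the proof. ∎

## VI. Conclusion and discussion

We have found all real nonsingular solutions of the scaling reductions of the enlarged KdV system, for every order. For the FOKdV equation, the smooth self-similar waves are labelled by the pairs $(s,\rho)\neq(-1,0)$ with $|s|\le1$ and $\rho\ge0$, together with the numbers $\nu\ge1$.

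The interaction solutions are much more rigid. For each $\delta>0$, the fifth order reduction equation of [3] yields only one nonsingular wave up to scaling. It connects the self-similar waves with parameters $5\delta/2-1$ and $5\delta/2+1$. Its soliton lies at a distance of order $t^{1/5}(\ln t)^{4/5}$ and has depth of order $(t^{-1}\ln t)^{2/5}$. For $\delta^2\le0$, every real interaction solution is singular somewhere in $t>0$.

We have not treated the travelling wave reductions of [3], the asymptotics of the nonconfining profiles, or the stability of (20). It would also be interesting to apply the Weyl function argument to the reductions with several spectral parameters in [6].
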